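\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ou}{\overline{u}}
\newcommand{\tth}{\widetilde{\theta}}

\begin{document}

\title[Deformation of discrete conformal structures]{An elementary proof of the deformation theorem for discrete conformal structures on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu proved that the combinatorial Ricci flow for Glickenstein's Euclidean and hyperbolic discrete conformal structures extends uniquely through degenerate triangles, exists for all time, and converges exponentially fast whenever the target curvature is attained. We give a short proof of this theorem from the laws of trigonometry, Sylvester's criterion and Peano's theorem. The main observation is that the Jacobian of the angles of a hyperbolic triangle, multiplied on both sides by the Gram matrix of the vertices, takes a form in which its definiteness can be checked directly. The Euclidean case follows by rescaling. The proof needs no description of the admissible space, no energy function and no rigidity theorem. It also gives Xu's local convergence theorem for the combinatorial Calabi flow.
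\end{abstract}

\maketitle

\section{Introduction}

A discrete conformal structure produces the edge lengths of a triangulated surface from one real parameter at each vertex. The classical examples are the circle packings of Thurston \cite{T}, the inversive distance circle packings of Bowers-Stephenson \cite{BS} and the vertex scalings of Luo \cite{L1}. Glickenstein \cite{G} and Glickenstein-Thomas \cite{GT} placed these examples in a single family.

Metrics of prescribed curvature in such a family can be sought by a curvature flow. Chow-Luo \cite{CL} did this for Thurston's circle packings and Luo \cite{L1} for vertex scalings, and Zhang-Guo-Zeng-Luo-Yau-Gu \cite{ZGZLYG} defined the flow in general. Triangles may collapse along the flow. Ge-Jiang \cite{GJ0,GJ1} continued the flow past the collapse in special cases, using the extension of angles due to Bobenko-Pinkall-Springborn \cite{BPS} and Luo \cite{L2}. Xu \cite{XD} proved the general extension and convergence theorem, on the basis of his rigidity paper \cite{XR}. In this paper we reprove that theorem without using the results of either paper.

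Let $(M,\mathcal{T})$ be a connected closed triangulated surface with vertex, edge and face sets $V,E,F$, and let $N=|V|$. The triangulation need not be simplicial. Sums over the faces at a vertex run over corners, and in statements about a single triangle the three corners carry independent variables. Throughout, the weights $\varepsilon:V\to\{0,1\}$ and $\eta:E\to\R$ satisfy the structure conditions
\begin{align}
&\varepsilon_i\varepsilon_j+\eta_{ij}>0 &&\text{on every edge } \{ij\},\label{S1}\\
&\gamma_k:=\varepsilon_k\eta_{ij}+\eta_{ik}\eta_{jk}\geq 0 &&\text{at every corner $k$ of a face } \{ijk\}.\label{S2}
\end{align}

\begin{definition}[\cite{G,GT}]
For $f\in\R^N$, set $S_i=e^{f_i}$ and $C_i=\sqrt{1+\varepsilon_iS_i^2}$. The edge lengths induced by $f$ are given by
\begin{align*}
l_{ij}^2&=\varepsilon_iS_i^2+\varepsilon_jS_j^2+2\eta_{ij}S_iS_j &&\text{in the Euclidean background geometry},\\
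\cosh l_{ij}&=C_iC_j+\eta_{ij}S_iS_j &&\text{in the hyperbolic background geometry}.
\end{align*}
We call $f$ a \emph{generalized discrete conformal factor}. It is \emph{nondegenerate} if the strict triangle inequalities hold on every face.
\end{definition}

The lengths are well defined and positive. Indeed, \eqref{S1} and the Cauchy-Schwarz inequality give, in the two geometries respectively,
\begin{equation}\label{lower}
l_{ij}^2\geq 2(\varepsilon_i\varepsilon_j+\eta_{ij})S_iS_j>0,\qquad
\cosh l_{ij}\geq 1+(\varepsilon_i\varepsilon_j+\eta_{ij})S_iS_j>1.
\end{equation}
The flows are written in coordinates $u$. In the hyperbolic case with $\varepsilon_i=1$, put $u_i=\frac12\log\frac{C_i-1}{C_i+1}\in(-\infty,0)$. In all other cases put $u_i=f_i$. Thus $u$ ranges over an open convex set $U\subseteq\R^N$, a product of lines and half-lines, and $df_i/du_i=C_i$ in the hyperbolic case. We refer to $u$ as a factor too.

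At the corner $i$ of a face $\{ijk\}$, let $\rho_i$ be the quotient in the cosine law,
\[
\rho_i=\frac{l_{ij}^2+l_{ik}^2-l_{jk}^2}{2l_{ij}l_{ik}}\qquad\text{or}\qquad
\rho_i=\frac{\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}}{\sinh l_{ij}\sinh l_{ik}},
\]
and define the continuous function
\[
\tth_i=\arccos\big(\max\{-1,\min\{1,\rho_i\}\}\big).
\]
On a nondegenerate face this is the inner angle $\theta_i$. If $l_{jk}\geq l_{ij}+l_{ik}$, then $(\tth_i,\tth_j,\tth_k)=(\pi,0,0)$. So $\tth$ is the extension by constants used in \cite{BPS,L2,XD}. The \emph{extended curvature} $\tK_i$ is $2\pi$ minus the sum of the angles $\tth_i$ at the vertex $i$. It is bounded and continuous on $U$, and on nondegenerate factors it is the usual combinatorial curvature $K_i$.

Fix a target $\oK:V\to(-\infty,2\pi)$. In the Euclidean case assume also that $\sum_i\oK_i=2\pi\chi(M)$.

\begin{definition}[\cite{ZGZLYG,XD}]
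The \emph{combinatorial Ricci flow} is the equation $du/dt=\oK-K(u)$ on nondegenerate factors. The \emph{extended combinatorial Ricci flow} is the equation
\begin{equation}\label{ricci}
\frac{du}{dt}=\oK-\tK(u),\qquad u\in U.
\end{equation}
\end{definition}

\begin{theorem}[Xu \cite{XD}]\label{main}
Assume \eqref{S1} and \eqref{S2}, and let $u(0)\in U$ be arbitrary. The following hold in both background geometries.
\begin{description}
\item[(a)] The flow \eqref{ricci} has a solution $u(t)$ for all $t\geq0$.
\item[(b)] The solution is unique. In particular, for nondegenerate $u(0)$ it extends the solution of the combinatorial Ricci flow.
\item[(c)] Suppose that $K(\ou)=\oK$ for a nondegenerate factor $\ou$. In the Euclidean case, add a constant to $\ou$ so that $\sum_i\ou_i=\sum_iu_i(0)$. Then there is $c>0$ such that
\[
|u(t)-\ou|\leq e^{-ct}|u(0)-\ou|\qquad\text{for all }t\geq0.
\]
\end{description}
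\end{theorem}

\begin{remark}
The main theorem of \cite{XD}, Theorem 1.6 there, is the case $\oK\equiv2\pi\chi(M)/N$ in the Euclidean background geometry and $\oK\equiv0$ in the hyperbolic one. Theorem \ref{main} also contains the versions for prescribed curvature and degenerate initial values proved in that paper.
\end{remark}

The second flow studied in \cite{XD} goes back to Ge \cite{Ge}. With $\Lambda=\partial K/\partial u$, the \emph{combinatorial Calabi flow} on nondegenerate factors is
\begin{equation}\label{calabi}
\frac{du}{dt}=-\Lambda(u)\,(K(u)-\oK).
\end{equation}

\begin{theorem}[Xu \cite{XD}]\label{maincalabi}
Assume \eqref{S1} and \eqref{S2}. The following hold in both background geometries.
\begin{description}
\item[(a)] If a solution of \eqref{calabi} converges to a nondegenerate factor $u^*$, then $K(u^*)=\oK$.
\item[(b)] If $K(\ou)=\oK$ for a nondegenerate factor $\ou$, then every solution starting close enough to $\ou$ exists for all time and converges exponentially fast to $\ou$, normalized as in Theorem \ref{main} (c).
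\end{description}
\end{theorem}

The proof of Theorem \ref{main} in \cite{XR,XD} has four stages, and the first three are carried out separately for each geometry.
\begin{enumerate}
\item The admissible space of nondegenerate factors on a triangle is determined and shown to be simply connected.
\item The signature of $\partial\theta/\partial u$ is found at one point and transported over a connected space of weights and factors.
\item The angles are integrated to an energy, which is extended to a convex function by Luo's theorem \cite{L2}. This yields global rigidity.
\item Convergence is deduced from properness of the energy, compactness, rigidity and Lyapunov's stability theorem.
\end{enumerate}
The first three stages follow Guo \cite{Guo}, Luo \cite{L2} and Xu \cite{X1}, in the simplified form of \cite{X2}; see also \cite{XZ}.

We replace the second stage by an argument at a single point (Theorem \ref{hypjac}). If $G=(\cosh l_{ij})$ and $J=\partial\theta/\partial u$, then the off-diagonal entries of $-GJG$ are just $C_1,C_2,C_3$, up to a common positive factor, and Sylvester's criterion applies. To our knowledge this argument is new. The first and third stages are then unnecessary, because the monotonicity of $\tK$ follows from the intermediate value theorem (Lemma \ref{mono}). The fourth stage becomes one differential inequality for $|u-\ou|^2$.

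Several ingredients are borrowed, although we prove them here. Differentiating the cosine law and factoring $J$ through a Gram matrix is standard \cite{CL,GL,Guo}. The determinant computation in Lemma \ref{det} is Xu's \cite{X2,XR}. Deducing contraction from monotonicity is classical \cite{Br}, and it was used to prove uniqueness of extended flows by Ge-Hua \cite{GH} and in \cite{XD}. The argument that keeps the hyperbolic flow inside $U$ is a finite-time version of the one in \cite{GX,XD}.

Section \ref{hyp} proves both theorems in the hyperbolic background geometry. It comes first because Section \ref{euc} derives the Euclidean case from it. Section \ref{open} lists two questions that we leave untouched.

\section{Hyperbolic combinatorial curvature flows}\label{hyp}

We begin with a single triangle $\{123\}$. Here $\{i,j,k\}=\{1,2,3\}$.

\begin{lemma}\label{det}
Let $t_1,t_2,t_3>0$ and $q_{ij}=\eta_{ij}+\varepsilon_it_i/t_j$. Then
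\[
q_{12}q_{23}q_{31}+q_{21}q_{32}q_{13}>0.
\]
\end{lemma}

\begin{proof}
On expansion, the left side equals
\[
2(\varepsilon_1\varepsilon_2\varepsilon_3+\eta_{12}\eta_{13}\eta_{23})
+\sum_{k}\gamma_k\Big(\varepsilon_i\frac{t_i}{t_j}+\varepsilon_j\frac{t_j}{t_i}\Big).
\]
The bracket multiplying $\gamma_k\geq0$ is at least $2\varepsilon_i\varepsilon_j$. Replacing it by this value gives the lower bound $2\prod_{i<j}(\varepsilon_i\varepsilon_j+\eta_{ij})$, which is positive by \eqref{S1}.
\end{proof}

Write $c_{ij}=\cosh l_{ij}$. Since $dS_i/du_i=C_iS_i$ and $dC_i/du_i=\varepsilon_iS_i^2=C_i^2-1$, we have
\begin{equation}\label{p}
p_{ij}:=\frac{\partial c_{ij}}{\partial u_i}=S_i(\varepsilon_iS_iC_j+\eta_{ij}C_iS_j)=C_ic_{ij}-C_j.
\end{equation}
With $t_i=S_i/C_i$, this reads $p_{ij}=C_iS_iS_jq_{ij}$. Hence Lemma \ref{det} gives
\begin{equation}\label{D}
D:=p_{12}p_{23}p_{31}+p_{21}p_{32}p_{13}>0.
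\end{equation}

\begin{theorem}\label{hypjac}
On a nondegenerate hyperbolic triangle, the matrix $J=\frac{\partial(\theta_1,\theta_2,\theta_3)}{\partial(u_1,u_2,u_3)}$ is symmetric and negative definite.
\end{theorem}

\begin{proof}
\textbf{Step 1: a congruent matrix.}
Let $G=(c_{ij})$, with $c_{ii}=1$. By the cosine law,
\[
\det G=(c_{12}^2-1)(c_{13}^2-1)-(c_{12}c_{13}-c_{23})^2=(\sinh l_{12}\sinh l_{13}\sin\theta_1)^2>0.
\]
The second cosine law is $\cos\theta_k+\cos\theta_i\cos\theta_j=c_{ij}\sin\theta_i\sin\theta_j$. Applied to $c_{ij}$ and $c_{ik}$, it shows that $\sin\theta_i\cos\theta_j+c_{ij}\cos\theta_i\sin\theta_j=c_{ik}\sin\theta_k$. Its differential is therefore
\[
d\theta_k+c_{ik}\,d\theta_i+c_{jk}\,d\theta_j
=-\frac{\sin\theta_i\sin\theta_j}{\sin\theta_k}\,dc_{ij}
=-\alpha\,\frac{dc_{ij}}{c_{ij}^2-1},
\]
where $\alpha=\sin\theta_1\sin\theta_2\sin\theta_3\,(\sinh l_{ij}/\sin\theta_k)^2>0$ does not depend on $k$, by the sine law. In matrix form,
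\[
GJ=-\alpha B,\qquad B_{kk}=0,\qquad B_{ki}=\frac{p_{ij}}{c_{ij}^2-1}.
\]
Put $A=BG$, so that $GJG=-\alpha A$. By \eqref{p},
\begin{equation}\label{A}
A_{ki}=\frac{p_{ij}+c_{ij}p_{ji}}{c_{ij}^2-1}=C_j,\qquad
A_{kk}=\frac{p_{ij}c_{ik}+p_{ji}c_{jk}}{c_{ij}^2-1}.
\end{equation}
Thus $A$ is symmetric, and so is $J$. Moreover, by \eqref{D},
\[
\det A=\frac{D\det G}{\prod_{i<j}(c_{ij}^2-1)}>0.
\]
It remains to show that $A$ is positive definite.

\smallskip
\textbf{Step 2: Sylvester's criterion.}
Set
\[
m_k=(c_{ij}^2-1)(C_kA_{kk}-C_iC_j).
\]
Suppose that two of these numbers are positive, say $m_1$ and $m_2$. Then $A_{11}>C_2C_3/C_1>0$ and $A_{22}>C_1C_3/C_2$, so $A_{11}A_{22}>C_3^2=A_{12}^2$. Together with $\det A>0$, this shows that $A$ is positive definite.

\smallskip
\textbf{Step 3: two of the $m_k$ are positive.}
By \eqref{p} and \eqref{A},
\begin{align*}
(c_{ij}^2-1)C_kA_{kk}&=p_{ij}(p_{ki}+C_i)+p_{ji}(p_{kj}+C_j),\\
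(c_{ij}^2-1)C_iC_j&=C_i(p_{ij}+c_{ij}p_{ji})=C_ip_{ij}+p_{ji}(p_{ij}+C_j).
\end{align*}
Subtracting gives $m_k=p_{ij}p_{ki}+p_{ji}p_{kj}-p_{ij}p_{ji}$. In particular,
\begin{equation}\label{m}
m_2=p_{13}p_{21}+p_{31}(p_{23}-p_{13}),\qquad
m_3=p_{12}p_{31}+p_{21}(p_{32}-p_{12}),
\end{equation}
and hence $p_{12}m_2+p_{13}m_3=D>0$.

Suppose that two of the $m_k$ are nonpositive, and label them $m_2,m_3$. One of $p_{12}m_2$ and $p_{13}m_3$ is positive. After exchanging $2$ and $3$ if necessary, we have $p_{12}<0$ and $m_2<0$.

By \eqref{p}, $p_{12}<0$ forces $\eta_{12}<0$. So \eqref{S1} gives $\varepsilon_1=\varepsilon_2=1$ and $a:=-\eta_{12}\in(0,1)$. The two expressions for $p_{12}$ in \eqref{p} now give $C_1c_{12}<C_2$ and $S_1C_2<aC_1S_2$. Therefore
\[
C_1<C_2,\qquad S_1<aS_2,\qquad p_{21}=C_2c_{12}-C_1>0.
\]
Condition \eqref{S2} gives $\eta_{13}\geq a\eta_{23}\geq a^2\eta_{13}$. Hence $\eta_{13}\geq0$, and so $p_{13},p_{31}\geq0$. It also gives $\eta_{23}S_2\geq a\eta_{13}S_2\geq\eta_{13}S_1$. Hence $c_{23}\geq c_{13}$, and
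\[
p_{23}-p_{13}=C_2c_{23}-C_1c_{13}>0.
\]
Now \eqref{m} shows that $m_2\geq0$, a contradiction.
\end{proof}

For $x\in\R^N$ and a face $\sigma$, let $x_\sigma\in\R^3$ list the values of $x$ at the corners of $\sigma$. By the definition of $K$,
\begin{equation}\label{sum}
y^T\Lambda x=-\sum_{\sigma\in F}y_\sigma^TJ_\sigma x_\sigma .
\end{equation}

\begin{corollary}\label{hyppos}
The matrix $\Lambda$ is symmetric and positive definite at every nondegenerate hyperbolic factor.
\end{corollary}

The next lemma carries this positivity across the degenerate factors, whatever set they form.

\begin{lemma}\label{mono}
For all $u,v\in U$, we have $(\tK(u)-\tK(v))\cdot(u-v)\geq0$.
\end{lemma}

\begin{proof}
Let $x=u-v$. It is enough to show, for each face $\sigma=\{123\}$, that the continuous function
\[
g(s)=\sum_{i=1}^3x_i\,\tth_i(v+sx),\qquad s\in[0,1],
\]
is nonincreasing. Where $\sigma$ is nondegenerate, $g'=x_\sigma^TJ_\sigma x_\sigma\leq0$. Where it is degenerate, $g$ takes one of the three values $\pi x_1,\pi x_2,\pi x_3$.

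Suppose that $g(a)<g(b)$ with $a<b$. Choose $g(a)<y<y'<g(b)$ so that $[y,y']$ avoids these three values. Let $b'$ be the first point after $a$ with $g(b')=y'$, and let $a'$ be the last point before $b'$ with $g(a')=y$. Then $g$ maps $[a',b']$ into $[y,y']$, so $\sigma$ is nondegenerate on $[a',b']$ and $g'\leq0$ there. This contradicts $g(a')<g(b')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the hyperbolic case]
\emph{Uniqueness.} For two solutions $u(t),v(t)$ of \eqref{ricci}, Lemma \ref{mono} gives
\begin{equation}\label{contract}
\frac{d}{dt}|u-v|^2=-2(\tK(u)-\tK(v))\cdot(u-v)\leq0.
\end{equation}
This proves (b).

\smallskip
\emph{Longtime existence.} Since $\tK$ is continuous, Peano's theorem gives a solution on a maximal interval $[0,T)$. Suppose that $T<\infty$. As $\tK$ is bounded, $u(t)$ has a limit in $\R^N$ as $t\to T$. If the limit were in $U$, Peano's theorem would continue the solution. Hence $u_i(t)\to0$ at some vertex with $\varepsilon_i=1$, which means that $S_i\to\infty$.

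On $[0,T)$ every $u_j$ is bounded below. So every $S_j$ is bounded away from $0$, and $C_j/S_j\leq1+1/S_j$ is bounded. Thus $c_{jk}=O(S_jS_k)$, and \eqref{lower} gives
\[
\frac{c_{jk}}{c_{ij}c_{ik}}=O(S_i^{-2})\longrightarrow0
\]
on every face $\{ijk\}$ at $i$. For $t$ near $T$ the numerator of $\rho_i$ is then positive, and
\[
\rho_i\geq\frac{c_{ij}c_{ik}-c_{jk}}{c_{ij}c_{ik}}\longrightarrow1.
\]
So all the angles $\tth_i$ at $i$ tend to $0$, and $du_i/dt\to\oK_i-2\pi<0$. The negative function $u_i$ is therefore decreasing near $T$ and cannot tend to $0$. This contradiction proves (a).

\smallskip
\emph{Convergence.} By Corollary \ref{hyppos} and continuity, there are $\delta,\lambda>0$ such that the closed $\delta$-ball about $\ou$ consists of nondegenerate factors, and $x^T\Lambda x\geq\lambda|x|^2$ for all $x$ at each of them. Integration along a radius gives
\begin{equation}\label{local}
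(K(\ou+x)-\oK)\cdot x\geq\lambda|x|^2\qquad\text{for }|x|\leq\delta.
\end{equation}
Let $x=u(t)-\ou$ and $s=\delta/\max\{\delta,|x(0)|\}\in(0,1]$. Since $\ou$ is a constant solution, $|x|$ is nonincreasing by \eqref{contract}, so $|sx|\leq\delta$ for all $t$. Lemma \ref{mono}, applied to $\ou+x$ and $\ou+sx$, and \eqref{local} give
\[
-\frac12\frac{d}{dt}|x|^2=(\tK(\ou+x)-\oK)\cdot x\geq(K(\ou+sx)-\oK)\cdot x\geq\lambda s|x|^2.
\]
This proves (c), with $c=\lambda s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maincalabi} in the hyperbolic case]
A nondegenerate limit $u^*$ is an equilibrium of \eqref{calabi}, so $\Lambda(u^*)(K(u^*)-\oK)=0$. Corollary \ref{hyppos} gives (a).

For (b), take $\delta,\lambda$ as in \eqref{local}, and let $\mu\geq\lambda$ bound the norm of $\Lambda$ on the ball. Put $x=u-\ou$ and $y=K(u)-\oK$. While $|x|\leq\delta$, we have $\lambda|x|\leq|y|\leq\mu|x|$ and
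\[
\frac{d}{dt}|y|^2=-2|\Lambda y|^2\leq-2\lambda^2|y|^2.
\]
Hence $|x(t)|\leq(\mu/\lambda)e^{-\lambda^2t}|x(0)|$. If $|x(0)|<\lambda\delta/\mu$, the solution never reaches the boundary of the ball, so it exists and satisfies this estimate for all time.
\end{proof}

\section{Euclidean combinatorial curvature flows}\label{euc}

In this section $u=f$ and $U=\R^N$. We write $\mathbf{1}=(1,\dots,1)$ and $\Sigma=\{x\in\R^N:\sum_ix_i=0\}$.

\begin{theorem}\label{eucjac}
On a nondegenerate Euclidean triangle, the matrix $J=\frac{\partial(\theta_1,\theta_2,\theta_3)}{\partial(u_1,u_2,u_3)}$ is symmetric and negative semi-definite, with kernel $\R\mathbf{1}$.
\end{theorem}

\begin{proof}
Let $f$ be the given factor and $S_i=e^{f_i}$. For $\tau>0$, consider the hyperbolic factor $f+(\log\tau)\mathbf{1}$, and write its quantities $c_{ij}$ as $1+\tau^2L_{ij}$. Then
\[
L_{ij}=\frac{\sqrt{(1+\tau^2\varepsilon_iS_i^2)(1+\tau^2\varepsilon_jS_j^2)}-1}{\tau^2}+\eta_{ij}S_iS_j
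\]
extends smoothly in $(\tau,f)$ to $\tau=0$, where it is half the squared Euclidean length. The hyperbolic quotient
\[
\rho_i=\frac{L_{ij}+L_{ik}-L_{jk}+\tau^2L_{ij}L_{ik}}{\sqrt{L_{ij}L_{ik}(2+\tau^2L_{ij})(2+\tau^2L_{ik})}}
\]
thus extends smoothly to $\tau=0$, where it is the Euclidean $\cos\theta_i\in(-1,1)$. So the hyperbolic triangle is nondegenerate for small $\tau$, and its matrix $\partial\theta/\partial f$ tends to $J$. Its derivatives $df_i/du_i=\sqrt{1+\tau^2\varepsilon_iS_i^2}$ tend to $1$. Hence $J$ is a limit of the matrices in Theorem \ref{hypjac}, and is symmetric and negative semi-definite.

For the Euclidean lengths, $l_{ij}\,\partial l_{ij}/\partial u_i=S_iS_jq_{ij}$ with $t_i=S_i$. So $\partial l/\partial u$ is invertible by Lemma \ref{det}. The matrix $\partial\theta/\partial l$ has rank $2$, because the angles sum to $\pi$ and the sine law gives a smooth right inverse of $l\mapsto\theta$ through any triangle. Thus $J$ has rank $2$. Adding a constant to $u$ rescales the triangle, so $J\mathbf{1}=0$.
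\end{proof}

\begin{corollary}\label{eucpos}
At every nondegenerate Euclidean factor, $\Lambda$ is symmetric, $\Lambda\mathbf{1}=0$, and $\Lambda$ is positive definite on $\Sigma$.
\end{corollary}

\begin{proof}
Use \eqref{sum} and Theorem \ref{eucjac}. If $x^T\Lambda x=0$, then $x$ is constant on each face, and hence constant because $M$ is connected.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{maincalabi} in the Euclidean case]
The proof of Lemma \ref{mono} used only the semi-definiteness of $J$, so the lemma holds here by Theorem \ref{eucjac}. Uniqueness for \eqref{ricci} follows from \eqref{contract}. Since $\tK$ is bounded and continuous on all of $\R^N$, Peano's theorem gives existence for all time.

The extended angles of each face sum to $\pi$, and $3|F|=2|E|$. Therefore
\[
\sum_i\tK_i=2\pi N-\pi|F|=2\pi\chi(M),
\]
that is, $\tK-\oK\in\Sigma$. The range of $\Lambda$ is also $\Sigma$, so both flows preserve $\sum_iu_i$. Normalizing $\ou$ changes neither $K$ nor $\Lambda$, and does not increase $|u(0)-\ou|$. After this normalization, the vectors $x=u-\ou$ and $y=K-\oK$ lie in $\Sigma$.

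In the proofs of Theorem \ref{main} (c) and Theorem \ref{maincalabi} in Section \ref{hyp}, the positivity of $\Lambda$ was applied only to multiples of these two vectors. Those proofs therefore hold verbatim, with Corollary \ref{eucpos} in place of Corollary \ref{hyppos} and with \eqref{local} restricted to $x\in\Sigma$.
\end{proof}

\section{Open problems}\label{open}

\subsection{Negative vertex weights}
Glickenstein's family also allows $\varepsilon_i=-1$. Steps 1 and 2 of Theorem \ref{hypjac} remain valid in that case when $C_i>0$ and $df_i/du_i=C_i$. They show that $J$ is negative definite as soon as $D$ and two of the $m_k$ are positive. Which conditions on $\eta$ guarantee these signs on every nondegenerate triangle?

\subsection{Flows with surgery}
Xu \cite{XD} conjectures that both flows converge for all initial values when edges are flipped to keep the triangulation weighted Delaunay. Our argument keeps the triangulation fixed and, like Theorem \ref{main} (c), assumes that the target curvature is attained. It does not address this conjecture.

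\end{document}
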